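\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\del}{\mathsf{del}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\lcd}{\textsc{$p$-$\lambda$-ECS}}
\newcommand{\wlcd}{\textsc{$p$-Weighted $\lambda$-ECS}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} #2\\
\textbf{Question:} #3
\end{minipage}}\par\medskip}

\title{On the number of deletable edges in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$\lambda$-Edge Connected Subgraph} problem is the case of \textsc{Survivable Network Design} in which all pairs of vertices have the same demand. Its parameterized version asks whether $k$ edges can be deleted from a $\lambda$-edge-connected (di)graph so that it stays $\lambda$-edge-connected. Basavaraju, Misra, Ramanujan and Saurabh showed that in polynomial time one can either find such edges or confine the search to $O(\lambda k^3)$ edges, and to $O(\lambda k^2)$ edges for digraphs and for even $\lambda$. We prove the following.
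\begin{quote}\em
The search can be confined to $O(\lambda k)$ edges in every undirected graph, and to $O(\lambda k\min\{\lambda,\log k\})$ arcs in every digraph.
\end{quote}
The bound is optimal up to a constant factor for even $\lambda$. For digraphs it is optimal for every fixed $\lambda$, and within a factor $O(\log k)$ of optimal in general. As a consequence, the problem can be solved in time $c^k n^{O(1)}$ for every fixed $\lambda$, which answers a question of the same authors. On undirected graphs this extends to arbitrary non-negative weights. For \textsc{Minimum Equivalent Digraph} the running time is $9.49^k n^{O(1)}$.
\end{abstract}

\section{Introduction}

In the \textsc{Survivable Network Design Problem}, one looks for a cheap subgraph that joins each pair of vertices by a prescribed number of edge-disjoint paths. When this number is the same value $\lambda$ for all pairs, the problem is called \textsc{$\lambda$-Edge Connected Subgraph} ($\lambda$-ECS). It contains \textsc{Hamiltonian Cycle}, and it has been studied mostly through approximation algorithms~\cite{FJ,KV,Jain}.

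We study the edges that a solution leaves out. Throughout, \emph{$\lambda$-connected} means $\lambda$-edge-connected. A set $F$ of edges of a $\lambda$-connected (di)graph $G$ is a \emph{deletion set} if $G-F$ is $\lambda$-connected. An edge is \emph{deletable} if it forms a deletion set by itself, and $\del(G)$ is the set of deletable edges. The question is the following.
\begin{quote}
How many edges must be deletable one at a time before $k$ of them can be deleted together?
\end{quote}
Basavaraju, Misra, Ramanujan and Saurabh~\cite{BMRS} proved the bound $\lambda k^2$ for digraphs, and $2\lambda k^2$ for undirected graphs with even $\lambda$. For odd $\lambda$ there is no bound, as a long cycle shows. In that case they obtained the bound $7\lambda k^3$ after discarding \emph{irrelevant} edges, that is, edges whose exclusion does not affect the existence of a deletion set of size $k$.

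The natural target is $O(\lambda k)$. Take a path on $k$ vertices and replace each edge by $\lambda+1$ parallel edges, or by $\lambda+1$ forward and $\lambda$ backward arcs. The result has $(\lambda+1)(k-1)$ deletable edges and no deletion set of size $k$. We reach this target for undirected graphs, and come close to it for digraphs.

\begin{theorem}\label{thm:struct}
There is a polynomial time algorithm that, given a $\lambda$-connected (di)graph $G$ and an integer $k\ge1$, either finds a deletion set of size $k$ or does the following.
\begin{enumerate}
\item If $G$ is undirected and $\lambda$ is even, it concludes that $|\del(G)|\le16\lambda(k-1)$.
\item If $G$ is undirected and $\lambda$ is odd, it outputs a set $D$ of at most $16\lambda(k-1)$ edges such that $G$ has a deletion set of size $k$ if and only if $D$ contains one.
\item If $G$ is a digraph, it concludes that
\[|\del(G)|\le(k-1)\cdot\min\{(\lambda+1)^2,\ 33\lambda\log_2(4k)\}.\]
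\end{enumerate}
\end{theorem}

By the example, the first bound is optimal up to a constant factor, and so is the third when either $\lambda$ or $k$ is bounded. For digraphs in general, a factor $O(\min\{\lambda,\log k\})$ remains between the upper and lower bounds, and we have not been able to remove it.

We now turn to the algorithmic applications. The following problem was introduced in~\cite{BMRS}.

\problembox{\lcd}{A $\lambda$-connected (di)graph $G$ and an integer $k$}{Does $G$ have a deletion set of size $k$?}

The algorithm of~\cite{BMRS} takes time $O^*((k\lambda)^{O(k)})$, which is $O^*(2^{O(k\log k)})$ for fixed $\lambda$. Here $O^*$ hides a polynomial in the input size whose degree is an absolute constant. The first open problem of that paper asks for time $O^*(c^k)$ for each fixed $\lambda$. Theorem~\ref{thm:struct} gives a positive answer.

\begin{theorem}\label{thm:alg}
\lcd{} can be solved in time $O^*((3(\lambda+1)^2)^k)$ on digraphs and $O^*((44\lambda)^k)$ on undirected graphs. On digraphs with $\lambda=1$ it can be solved in time $O^*(9.49^k)$.
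\end{theorem}

On undirected graphs we can also allow weights, and the base of the exponent even improves.

\problembox{\wlcd}{A $\lambda$-connected (di)graph $G$, weights $w:E(G)\to\mathbb R_{\ge0}$, a number $\alpha$ and an integer $k$}{Does $G$ have a deletion set $F$ with $|F|\le k$ and $w(F)\ge\alpha$?}

\begin{theorem}\label{thm:weighted}
\wlcd{} can be solved in time $O^*((14\lambda)^k)$ on undirected graphs.
\end{theorem}

All these algorithms are deterministic and use polynomial space. Under the Exponential Time Hypothesis~\cite{IPZ}, time $O^*(2^{o(k)})$ is impossible already for digraphs with $\lambda=1$ and graphs with $\lambda=2$. Indeed, such an input with $n\ge3$ vertices and $m$ edges has a deletion set of size $m-n$ exactly when it is Hamiltonian.

In \textsc{Minimum Equivalent Digraph}, one deletes arcs while preserving all reachability relations. This problem reduces in polynomial time to the strong components of the input~\cite{MT}. Hence Theorem~\ref{thm:alg} decides in time $O^*(9.49^k)$ whether $k$ arcs can be deleted.

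\paragraph{Related work.}
The algorithmic results of~\cite{BMRS} also appear in~\cite{SODA}, and Gutin et al.~\cite{GRRW} adapted the method to biconnectivity. Single-exponential time was known when the edges to be deleted come from a set of links whose removal lowers the connectivity of an undirected graph by only one~\cite{BFGMRS}. There has been recent progress on the complementary problem of \emph{adding} $k$ links~\cite{KT,KK}, where the parameter counts the links that are kept.

On the structural side, DeVos, Johnson and Seymour~\cite{DJS} showed that for even $\lambda$, the edges of a $(\lambda+1)$-connected graph can be partitioned into a number of deletion sets that depends only on $\lambda$. This gives a bound linear in $k$ when all edges are deletable. The rounding theorems of~\cite{HKZ,KS} allow one to remove a $1/(\lambda+1)$ fraction of the deletable edges of an undirected graph, but they lose an additive constant in the connectivity.

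We use three ideas from~\cite{BMRS}: starting from a maximal deletion set, exchanging an edge for many edges along a chain of minimum cuts, and finding irrelevant edges in a cycle-like part of the graph. Treating the two directions from a root separately is a standard device, used for instance in~\cite{FJ}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:directed} and~\ref{sec:undirected} prove Theorems~\ref{thm:struct} and~\ref{thm:alg} for digraphs and graphs respectively. Section~\ref{sec:weighted} proves Theorem~\ref{thm:weighted}, and Section~\ref{sec:conclusion} lists what remains open.

\section{An overview of our results}\label{sec:overview}

Let $F$ be a maximal deletion set with fewer than $k$ edges, and let $H=G-F$. Every other deletable edge of $G$ lies in a minimum cut of $H$, and this cut is crossed by $F$. The argument of~\cite{BMRS} charges these edges to the members of $F$ and then works with a single member. This loses a factor $k$. We work with all of $F$ at once.

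\subsection{Directed Graphs}
Deleting each deletable arc to the extent $1/(\lambda+1)$ keeps every cut at value at least $\lambda$. Connectivity from a root is described by an integral polytope, and so is connectivity to a root. Rounding once for each direction gives the bound $(\lambda+1)^2(k-1)$.

For the second bound we use local search. We group the deletable arcs into chains of nested minimum cuts of $H$. An uncrossing argument shows that all arcs of $F$ that obstruct a chain have an end in one of two sets, both determined by the outermost arc of the chain. If the chain is much longer than the number of these arcs, an exchange enlarges $F$. Otherwise we can count. There are $O(\log k)$ scales of chains, and each scale contains $O(\lambda k)$ arcs.

\subsection{Undirected Graphs}
Here the relevant minimum cuts of $H$ form a tree, which the ends of $F$ divide into $O(k)$ paths called segments. All but $O(\lambda k)$ deletable edges lie strictly inside a segment. We choose well-spaced edges from all segments simultaneously. A cut that contains two or more chosen edges must split two disjoint sides of minimum cuts, and each split costs more than $\lambda/2$ edges. For even $\lambda$ this pays for all the deletions. For odd $\lambda$ it can fall short by one, and then we find an irrelevant edge.

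The same segments show that a scan of the edges by decreasing weight has to decline only $O(\lambda k)$ available edges on its way to an optimal solution. This gives the weighted algorithm.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and digraphs.}
All (di)graphs are loopless, may have parallel edges, and have a vertex set $V$ with $|V|\ge2$. We assume $\lambda\ge1$ and write $\co X=V\setminus X$. Note that every subset of a deletion set is a deletion set.

\paragraph{Cuts.}
A \emph{cut} is a non-empty proper subset $X$ of $V$. In a digraph $H$, the numbers of arcs entering and leaving $X$ are $d^-_H(X)$ and $d^+_H(X)$. We use the same notation for a set of arcs in place of $H$. In a graph $H$, an edge \emph{crosses} $X$ if exactly one of its ends is in $X$, and $d_H(X)$ counts these edges. There we regard $X$ and $\co X$ as the two \emph{sides} of one cut. A \emph{$\lambda$-cut} is a cut with $d^-_H(X)=\lambda$, or with $d_H(X)=\lambda$ in the undirected case.

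For disjoint $X$ and $Y$, let $d_H(X,Y)$ be the number of edges between them, in either direction. In a graph, disjoint sets satisfy
\begin{equation}\label{eq:sum}
d_H(X)+d_H(Y)=d_H(X\cup Y)+2d_H(X,Y).
\end{equation}
In a digraph, arbitrary sets satisfy
\begin{equation}\label{eq:submod}
d^-_H(X)+d^-_H(Y)=d^-_H(X\cap Y)+d^-_H(X\cup Y)+d_H(X\setminus Y,Y\setminus X).
\end{equation}
Applying~\eqref{eq:submod} to $H$, or to its bidirected version if $H$ is undirected, gives the following.

\begin{proposition}\label{prop:uncross}
Let $X$ and $Y$ be $\lambda$-cuts of a $\lambda$-connected (di)graph with $X\cap Y\ne\emptyset$ and $X\cup Y\ne V$. Then $X\cap Y$ and $X\cup Y$ are $\lambda$-cuts, and no edge joins $X\setminus Y$ and $Y\setminus X$.
\end{proposition}

Two cuts $X$ and $Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\co{X\cup Y}$ are all non-empty. If two $\lambda$-cuts of a $\lambda$-connected graph $H$ cross, then these four sets are $\lambda$-cuts, and~\eqref{eq:sum} gives $2d_H(X\cap Y,X\setminus Y)=\lambda$. This proves a well-known fact.

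\begin{proposition}\label{prop:odd}
If $\lambda$ is odd, no two $\lambda$-cuts of a $\lambda$-connected graph cross.
\end{proposition}

We need two classical theorems. See also~\cite{Schrijver} for the algorithmic statements.

\begin{proposition}[Edmonds~\cite{Edmonds}]\label{prop:edmonds}
A $\lambda$-connected digraph has $\lambda$ arc-disjoint spanning out-arborescences with any prescribed root. They can be found in polynomial time.
\end{proposition}

\begin{proposition}[Frank~\cite{Frank}]\label{prop:frank}
Let $r$ be a vertex of a digraph $G$. Consider the vectors $y\in[0,1]^{E(G)}$ that give total value at least $\lambda$ to the arcs entering $X$, for every non-empty $X\subseteq V\setminus\{r\}$. They form a polytope with integral vertices, and a vertex minimizing a given linear function can be found in polynomial time.
\end{proposition}

\subsection{Structural properties of $\lambda$-connected graphs}\label{sec:segments}

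Let $F$ be a non-empty deletion set of $G$, and let $H=G-F$. An edge of $H$ is \emph{blocked} if it is deletable in $G$ but not in $H$. The next statement is immediate from the definition. For digraphs, read ``enters'' for ``crosses''.

\begin{observation}\label{obs:blocked}
A blocked edge crosses some $\lambda$-cut of $H$. Every $\lambda$-cut of $H$ that it crosses is also crossed by an edge of $F$.
\end{observation}

For the rest of this section, $G$ is undirected. Call a $\lambda$-cut of $H$ \emph{basic} if it crosses no other $\lambda$-cut of $H$. As with any cross-free family~\cite{Schrijver}, there are a tree $T$ and a map $\pi:V\to V(T)$ such that the edges $t$ of $T$ correspond bijectively to the basic cuts. The sides of the cut of $t$ are the preimages of the two components of $T-t$. All minimum cuts can be listed in polynomial time~\cite{DKL}, so $T$ and $\pi$ can be computed in polynomial time.

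For an edge $e=ab$ of $G$, let $P_e$ be the path of $T$ from $\pi(a)$ to $\pi(b)$. Then $e$ crosses the cut of $t$ if and only if $t$ is on $P_e$. In particular, every edge of $T$ lies on $P_e$ for exactly $\lambda$ edges $e$ of $H$.

\begin{lemma}\label{lem:path}
Let $u$ be a blocked edge. Then $P_u$ has at least one edge. If $f\in F$ and $P_u\subseteq P_f$, then $f$ crosses every $\lambda$-cut of $H$ that $u$ crosses.
\end{lemma}

\begin{proof}
Let $u=ab$. By Proposition~\ref{prop:uncross}, there is a unique minimal $\lambda$-cut $A$ containing $a$ but not $b$. If a $\lambda$-cut $Y$ crossed $A$, then $A\cap Y$ or $A\setminus Y$ would be a smaller such cut. Hence $A$ is basic, and its tree edge is on $P_u$. Define $B$ in the same way with $a$ and $b$ exchanged.

Every $\lambda$-cut crossed by $u$ has $A$ on one side and $B$ on the other. In particular, $A$ and $B$ are disjoint. If $P_u\subseteq P_f$, then $f$ crosses both $A$ and $B$, so it has one end in each. The claim follows.
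\end{proof}

Let $T_F$ be the smallest subtree of $T$ that contains the images of all ends of edges of $F$. A node of $T_F$ is \emph{special} if it is such an image or has degree at least three in $T_F$. The special nodes divide $T_F$ into edge-disjoint paths, which we call \emph{segments}. The first and last edge of a segment are its \emph{end edges}.

\begin{observation}\label{obs:segments}
There are fewer than $4|F|$ segments, and each $P_f$ with $f\in F$ is a union of segments. If $u$ is blocked, then $P_u\subseteq T_F$, and every segment sharing an edge with $P_u$ is contained in some $P_f$.
\end{observation}

\begin{proof}
There are at most $2|F|$ images, and they include all leaves of $T_F$. So there are at most $4|F|$ special nodes. Both ends of $P_f$ are special. By Observation~\ref{obs:blocked}, every edge of $P_u$ lies on some $P_f$.
\end{proof}

\section{Directed Graphs}\label{sec:directed}

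In this section we prove the third part of Theorem~\ref{thm:struct}, in the following form.

\begin{lemma}\label{lem:dirmain}
Let $G$ be a $\lambda$-connected digraph. A deletion set of size $k$ can be found in polynomial time if
\begin{enumerate}
\item[(i)] $|\del(G)|>(\lambda+1)^2(k-1)$, or
\item[(ii)] $|\del(G)|>33\lambda(k-1)\log_2(4k)$.
\end{enumerate}
\end{lemma}

Fix a root $r\in V$. Both parts use the following rounding step.

\begin{lemma}\label{lem:round}
Let $G$ be a $\lambda$-connected digraph, let $M\ge1$, and let $W\subseteq E(G)$ satisfy
\[d^-_W(X)\le M\,(d^-_G(X)-\lambda)\quad\text{for every cut }X.\]
Then a deletion set of size at least $|W|/M^2$ contained in $W$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The vector equal to $1-1/M$ on $W$ and to $1$ elsewhere lies in the polytope of Proposition~\ref{prop:frank}. Take a vertex that minimizes the sum of the coordinates in $W$, and let $W'$ be the set of arcs of $W$ on which it is zero. Then $|W'|\ge|W|/M$, and $d^-_{G-W'}(X)\ge\lambda$ for every cut $X$ avoiding $r$.

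By taking complements, the hypothesis also holds for $W'$ after all arcs are reversed. The same step now gives $W''\subseteq W'$ with $|W''|\ge|W'|/M$ and $d^+_{G-W''}(X)\ge\lambda$ for every cut $X$ avoiding $r$. Thus $W''$ is a deletion set.
\end{proof}

\paragraph{Setting up notation.}
Let $F$ be a non-empty maximal deletion set and let $H=G-F$. All arcs of $U=\del(G)\setminus F$ are blocked. A cut $X$ avoiding $r$ is \emph{in-tight} if $d^-_H(X)=\lambda$, and \emph{out-tight} if $d^+_H(X)=\lambda$.

For $u\in U$, let $I(u)$ be the union of the in-tight cuts that $u$ enters, and let $O(u)$ be the union of the out-tight cuts that $u$ leaves. At least one of these sets is non-empty. By Proposition~\ref{prop:uncross}, a non-empty $I(u)$ is the largest in-tight cut entered by $u$, and similarly for $O(u)$. Both sets can be found by maximum flow computations.

Let $T_1,\dots,T_\lambda$ be arc-disjoint spanning out-arborescences of $H$ rooted at $r$. Each of them enters every cut $X$ avoiding $r$, so for such $X$,
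\begin{equation}\label{eq:arb}
1\le d^-_{T_j}(X)\le d^-_H(X)-\lambda+1.
\end{equation}
In particular, the $\lambda$ arcs entering an in-tight cut consist of one arc from each $T_j$.

\begin{lemma}\label{lem:nested}
Let $u$ and $v$ be distinct arcs of $U\cap T_j$ with $I(u)\cap I(v)\ne\emptyset$. Then one of $I(u)$ and $I(v)$ properly contains the other. If $I(u)\subset I(v)$, then $O(u)\subseteq I(v)\cup O(v)$.
\end{lemma}

\begin{proof}
The set $I(u)\cup I(v)$ is in-tight. The arc of $T_j$ that enters it also enters $I(u)$ or $I(v)$, so it is $u$ or $v$. Say it is $v$. Then $I(u)\subseteq I(v)$ by the definition of $I(v)$. The arc $u$ does not enter $I(v)$, so the inclusion is proper and both ends of $u$ lie in $I(v)$.

Put $A=I(v)$ and $Y=O(u)$. We may assume that $Y\setminus A\ne\emptyset$. The head of $u$ is in $A\setminus Y$, so Proposition~\ref{prop:uncross} applies to the $\lambda$-cuts $A$ and $\co Y$. It shows that $A\setminus Y$ is in-tight, that $Y\setminus A$ is out-tight, and that no arc of $H$ joins $A\cap Y$ and $\co{A\cup Y}$.

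Since $u$ enters $A\setminus Y$, the arc $v$ does not. But $v$ enters $A$, so its head is in $A\cap Y$. Its tail is outside $A$, and must therefore be in $Y\setminus A$. Thus $v$ leaves the out-tight cut $Y\setminus A$, which gives $Y\setminus A\subseteq O(v)$.
\end{proof}

A \emph{chain} is a non-empty set $B\subseteq U\cap T_j$, for some $j$, such that the sets $I(u)$ with $u\in B$ are non-empty and totally ordered by inclusion. Its \emph{top} is the arc $v$ for which $I(v)$ is largest.

\begin{lemma}\label{lem:exchange}
Let $B$ be a chain with top $v$, and let $F'$ be the set of arcs of $F$ with an end in $I(v)\cup O(v)$. If $|B|>4|F'|$, then a deletion set of $G$ larger than $F$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We show that every cut $X$ satisfies
\begin{equation}\label{eq:two}
d^-_B(X)\le2\,(d^-_{H+F'}(X)-\lambda).
\end{equation}
We may assume that some arc of $B$ enters $X$. Among those that do, choose $u$ with $I(u)$ largest. Every arc of $B$ that enters $X$ then enters $X\cap I(u)$. The set $X\cup I(u)$ misses the tail of $u$, so it is a cut and has in-degree at least $\lambda$ in $H$. By~\eqref{eq:submod}, $d^-_H(X\cap I(u))\le d^-_H(X)$. As $X\cap I(u)$ avoids $r$, inequality~\eqref{eq:arb} gives
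\[d^-_B(X)\le d^-_H(X)-\lambda+1.\]
This proves~\eqref{eq:two} when $d^-_H(X)>\lambda$.

If $d^-_H(X)=\lambda$, then $d^-_B(X)=1$, and some $f\in F$ enters $X$ by Observation~\ref{obs:blocked}. If $r\notin X$, the head of $f$ lies in $X\subseteq I(u)\subseteq I(v)$. If $r\in X$, the tail of $f$ lies in $\co X\subseteq O(u)$, and $O(u)\subseteq I(v)\cup O(v)$ by Lemma~\ref{lem:nested}. In both cases $f\in F'$, so~\eqref{eq:two} holds.

Lemma~\ref{lem:round} with $M=2$ now gives a deletion set $B'\subseteq B$ of $H+F'$ with $|B'|\ge|B|/4>|F'|$. The set $(F\setminus F')\cup B'$ is as required.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:dirmain}.}
If a deletable arc enters $X$, then $d^-_G(X)\ge\lambda+1$, and hence $d^-_G(X)\le(\lambda+1)(d^-_G(X)-\lambda)$. So Lemma~\ref{lem:round} applies with $W=\del(G)$ and $M=\lambda+1$. This proves (i).

For (ii), it suffices to enlarge any maximal deletion set $F$ with $1\le|F|\le k-1$. We can then extend the result to a maximal set and repeat.

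Let $\mu(X)$ be the number of ends of arcs of $F$ that lie in $X$, counted with multiplicity. Thus $\mu$ is additive and $\mu(V)=2|F|$. By Observation~\ref{obs:blocked}, $\mu$ is positive on every non-empty set $I(u)$ or $O(u)$. Reversing all arcs exchanges $I$ and $O$. We may therefore assume that
\[U'=\{u\in U:\mu(I(u))\ge\mu(O(u))\}\]
contains at least half of $U$. Every $u\in U'$ has $I(u)\ne\emptyset$, so it belongs to some $T_j$.

Partition $U'$ into the classes
\[U_{i,j}=\{u\in U'\cap T_j:2^i\le\mu(I(u))<2^{i+1}\},\qquad 0\le i\le\log_2(2|F|),\quad1\le j\le\lambda.\]
Within a class, any two sets $I(u)$ are disjoint or nested, by Lemma~\ref{lem:nested}. Two disjoint ones cannot lie in a third, since the third would have $\mu\ge2^{i+1}$. Hence each class splits into chains whose tops $v$ have pairwise disjoint sets $I(v)$.

For such a chain $B$, the set $F'$ of Lemma~\ref{lem:exchange} has size at most $\mu(I(v))+\mu(O(v))\le2\mu(I(v))$. So if that lemma applies to none of our chains, each of them has $|B|\le8\mu(I(v))$. Then each class has at most $8\mu(V)=16|F|$ arcs. There are at most $\lambda\log_2(4|F|)$ classes, and so
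\[|\del(G)|\le|F|+32\lambda|F|\log_2(4|F|)\le33\lambda(k-1)\log_2(4k).\]
This contradicts (ii). \qed

\medskip
Theorem~\ref{thm:alg} for digraphs follows. If (i) fails, we test all $k$-subsets of $\del(G)$. There are at most $\binom{(\lambda+1)^2k}{k}\le(3(\lambda+1)^2)^k$ of them, and at most $\binom{4k}{k}\le(256/27)^k$ when $\lambda=1$.

\section{Undirected Graphs}\label{sec:undirected}

The main lemma of this section is the following.

\begin{lemma}\label{lem:undirmain}
Let $G$ be a $\lambda$-connected graph, and let $D\subseteq\del(G)$ have more than $16\lambda(k-1)$ edges. In polynomial time we can find either
\begin{enumerate}
\item[(i)] a deletion set of size $k$ contained in $D$, or
\item[(ii)] an edge $u\in D$ such that $D$ contains a deletion set of size $k$ if and only if $D\setminus\{u\}$ does.
\end{enumerate}
If $\lambda$ is even, the outcome is always (i).
\end{lemma}

We begin with the part of the proof that does not depend on the parity of $\lambda$.

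\paragraph{Setting up notation.}
Let $F$ be maximal among the deletion sets contained in $D$. We may assume that $1\le|F|\le k-1$. Every edge of $D\setminus F$ is blocked, and we use the notation of Section~\ref{sec:segments}. Root $T$ at a special node, so that each segment runs vertically. Call $u\in D\setminus F$ \emph{inner} if $P_u$ lies in one segment and contains neither of its end edges.

We build a set $Z$ of inner edges by processing each segment from the bottom up. Initially, $t$ is the lowest edge of the segment. We repeat the following steps, and stop as soon as step 1 or step 2 has no edge to choose.
\begin{enumerate}
\item Among the inner edges of the segment whose paths lie above $t$, choose $u$ so that the top edge of $P_u$ is lowest.
\item Among those whose paths lie above all edges of $P_u$, choose $g_u$ so that the top edge of $P_{g_u}$ is lowest.
\item Add $u$ to $Z$. Let $t_u^-=t$, and let $t_u^+$ be the edge of the segment just above $P_{g_u}$. Set $t=t_u^+$.
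\end{enumerate}
Thus $t_u^-$, $P_u$, $P_{g_u}$ and $t_u^+$ are edge-disjoint and appear in this order along the segment. Let $C_u^+$ be the set of vertices mapped below $t_u^+$, and let $C_u^-$ be the set of vertices not mapped below $t_u^-$. Both sets are $\lambda$-cuts of $H$, and both contain the two ends of $u$.

\begin{lemma}\label{lem:count}
$|Z|\ge k$.
\end{lemma}

\begin{proof}
If $u\in D\setminus F$ is not inner, then $P_u$ contains an end edge of a segment. By Observation~\ref{obs:segments}, there are at most $8\lambda|F|$ such edges $u$.

Consider a round that adds $u$ to $Z$. If the path of an inner edge of the segment lies above $t_u^-$ but not above $t_u^+$, then it contains the top edge of $P_u$, the top edge of $P_{g_u}$, or $t_u^+$. This accounts for at most $3\lambda$ inner edges. When the procedure stops in a segment, all paths still above $t$ contain the top edge of the path chosen in step 1. So at most $\lambda$ inner edges are left there. Altogether,
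\[|D|\le|F|+8\lambda|F|+3\lambda|Z|+4\lambda|F|.\]
If $|Z|\le k-1$, this is at most $(15\lambda+1)(k-1)$, contrary to the hypothesis on $D$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $u\in Z$ and $C\in\{C_u^+,C_u^-\}$. If $(A,B)$ is a partition of $C$ that separates the ends of $u$, then $2d_H(A,B)\ge\lambda+1$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:segments}, the segment of $u$ is contained in $P_f$ for some $f\in F$. Then $f$ has exactly one end in $C$, so we may assume that it has no end in $A$. Now $u$ crosses $A$ and $f$ does not. By Lemma~\ref{lem:path}, $d_H(A)\ge\lambda+1$. By~\eqref{eq:sum},
\[2d_H(A,B)=d_H(A)+d_H(B)-\lambda\ge\lambda+1.\qedhere\]
\end{proof}

\begin{definition}
An edge $u\in Z$ is \textbf{shielded} if $2d_H(A,B)\ge\lambda+2$ for every partition $(A,B)$ of $C_u^+$ that separates the ends of $u$.
\end{definition}

\begin{lemma}\label{lem:shielded}
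If every edge of $Z$ is shielded, then $Z$ is a deletion set of $G$.
\end{lemma}

\begin{proof}
For distinct $u,v\in Z$, write $u\prec v$ if $t_u^+$ lies below $t_v^+$. In this case $t_u^+$ equals $t_v^-$ or lies below it, because $T_F$ does not branch inside a segment. Hence $C_u^+\cap C_v^-=\emptyset$. If $u$ and $v$ are incomparable, then $C_u^+\cap C_v^+=\emptyset$.

Let $X$ be a cut, let $Z_X$ be the set of edges of $Z$ that cross it, and put $p=|Z_X|$. We must show that $d_G(X)\ge\lambda+p$. For $p\le1$ this holds because $G$ is $\lambda$-connected and the edges of $Z$ are deletable. Let $p\ge2$.

If $Z_X$ has two $\prec$-minimal elements $u$ and $v$, put $C=C_u^+$ and $C'=C_v^+$. Otherwise $Z_X$ is totally ordered, as the elements above any one element are. Then let $u$ be its least and $v$ its greatest element, and put $C=C_u^+$ and $C'=C_v^-$. In both cases $C$ and $C'$ are disjoint, and the other $p-2$ edges of $Z_X$ have no end in $C\cup C'$. Therefore
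\begin{align*}
d_H(X)&\ge d_H(C\cap X,C\setminus X)+d_H(C'\cap X,C'\setminus X)+p-2\\
&\ge\frac{\lambda+2}{2}+\frac{\lambda+1}{2}+p-2=\lambda+p-\frac12,
\end{align*}
where we used that $u$ is shielded and applied Lemma~\ref{lem:split} to $v$. Since $d_H(X)$ is an integer, $d_G(X)\ge d_H(X)\ge\lambda+p$.
\end{proof}

\subsection{Even Connectivity}

\paragraph{Proof of Lemma~\ref{lem:undirmain} for even $\lambda$.}
In Lemma~\ref{lem:split}, the left-hand side is even and the right-hand side is odd. So every edge of $Z$ is shielded. By Lemmas~\ref{lem:count} and~\ref{lem:shielded}, any $k$ edges of $Z$ give outcome (i). \qed

\medskip
Taking $D=\del(G)$ proves the first part of Theorem~\ref{thm:struct}.

\subsection{Odd Connectivity}

Now let $\lambda$ be odd. The irrelevant edge rule of~\cite{BMRS} needs a cyclic decomposition with $2k+2$ parts. The following rule is local and does not involve $k$.

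\begin{definition}
An edge $u\in D$ is \textbf{dominated} if it crosses a cut $A$ such that
\begin{enumerate}
\item $d_G(A)=\lambda+1$,
\item some edge of $D$ has both ends in $A$, and
\item for every $g\in D$ with both ends in $A$, the set $\{u,g\}$ is not a deletion set.
\end{enumerate}
\end{definition}

Such a set $A$ is a side of a minimum cut of $G-u$, so domination can be tested in polynomial time.

\begin{lemma}\label{lem:irrelevant}
If $u$ is dominated and $S\subseteq D$ is a deletion set, then $D\setminus\{u\}$ contains a deletion set of size $|S|$.
\end{lemma}

\begin{proof}
We may assume that $u\in S$. Let $A$ be as in the definition. Then $A$ is a $\lambda$-cut of $G-S$, and no other edge of $S$ crosses it. By the third condition, no edge of $S$ lies inside $A$. So $u$ is the only edge of $S$ with an end in $A$.

Choose $g\in D$ with both ends in $A$, and suppose that $(S\setminus\{u\})\cup\{g\}$ is not a deletion set. Then some $\lambda$-cut $X$ of $G-S$ is crossed by $g$ and not by $u$. By Proposition~\ref{prop:odd}, $X$ does not cross $A$. Since both sides of $X$ meet $A$, we may assume that $X\subseteq A$. Then no edge of $S$ crosses $X$, so $d_G(X)=\lambda$. This is impossible, because $g$ is deletable.
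\end{proof}

\begin{lemma}\label{lem:unshielded}
If $u\in Z$ is not shielded, then $u$ is dominated.
\end{lemma}

\begin{proof}
Put $C=C_u^+$. By Lemma~\ref{lem:split}, some partition $(A,B)$ of $C$ separates the ends of $u$ and has $2d_H(A,B)=\lambda+1$. By~\eqref{eq:sum}, we may assume that $d_H(A)=\lambda+1$ and $d_H(B)=\lambda$. It follows that $2d_H(A,\co C)=\lambda+1$ as well.

By Proposition~\ref{prop:odd}, the cut $B$ is basic. Its tree edge $t'$ lies on $P_u$. Since $B$ avoids $\co C$, it is the lower side of $t'$. Thus $A$ is the preimage of the component $K$ of $T-t'-t_u^+$ that lies between these two edges. Both edges belong to the same segment, so $K\cap T_F$ is a path of non-special nodes. Consequently no edge of $F$ has an end in $A$, and $d_G(A)=\lambda+1$. The edge $u$ crosses $A$, and $g_u$ has both ends in $A$.

It remains to check the third condition. Let $g\in D$ have both ends in $A$. Then $g\notin F$, so $g$ is blocked. By Lemma~\ref{lem:path} and Observation~\ref{obs:segments}, $P_g$ contains an edge of the segment strictly between $t'$ and $t_u^+$. The cut of this edge has sides $B\cup L$ and $\co C\cup L'$, where $(L,L')$ is a partition of $A$ that separates the ends of $g$.

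The sets $B$, $B\cup L$, $\co C$ and $\co C\cup L'$ are all $\lambda$-cuts of $H$. By~\eqref{eq:sum},
\begin{align*}
d_H(L)&=2d_H(L,B)\le2d_H(A,B)=\lambda+1,\\
d_H(L')&=2d_H(L',\co C)\le2d_H(A,\co C)=\lambda+1.
\end{align*}
The same bounds hold in $G$, since $F$ has no end in $A$. The edge $g$ crosses both $L$ and $L'$, and $u$ crosses one of them. Hence $\{u,g\}$ is not a deletion set.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:undirmain} for odd $\lambda$.}
If some edge of $D$ is dominated, Lemma~\ref{lem:irrelevant} gives outcome (ii). Otherwise every edge of $Z$ is shielded by Lemma~\ref{lem:unshielded}, and Lemmas~\ref{lem:count} and~\ref{lem:shielded} give outcome (i). \qed

\medskip
To prove the second part of Theorem~\ref{thm:struct}, start with $D=\del(G)$ and apply Lemma~\ref{lem:undirmain} repeatedly, removing $u$ from $D$ after each outcome (ii). The graph itself is not changed. For either parity, at most $\binom{16\lambda k}{k}\le(44\lambda)^k$ sets remain to be tested. This completes the proofs of Theorems~\ref{thm:struct} and~\ref{thm:alg}.

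\section{Extension to \wlcd}\label{sec:weighted}

Let $G$ be undirected, with $\lambda$ of either parity. Branching $k$ times over the $O(\lambda k)$ heaviest edges would still cost a factor $k^k$. Instead we bound the total number of edges that an optimal solution declines.

Order the edges as $e_1,\dots,e_m$ by non-increasing weight. Among the deletion sets of size at most $k$ and maximum weight, let $F$ maximize $\sum_{e_i\in F}2^{-i}$. Then replacing an edge of $F$ by an earlier edge outside $F$ never gives a deletion set. We may assume that $F\ne\emptyset$.

For $u\notin F$, let $F_u$ be the set of edges of $F$ that precede $u$. Call $u$ \emph{skipped} if $F_u\ne F$ and $F_u\cup\{u\}$ is a deletion set.

\begin{lemma}\label{lem:skips}
At most $4\lambda k$ edges are skipped.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:segments} for $F$. A skipped edge $u$ is deletable in $G$. It is not deletable in $H$, since otherwise it could replace the last edge of $F$. So $u$ is blocked.

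Suppose that $P_u$ lies in a single segment, and consider the cut of any edge of $P_u$. This cut has $\lambda$ edges in $H$. It has at least $\lambda+1$ edges in $G-F_u$, because $u$ is deletable there. So it is crossed by some $f\in F\setminus F_u$, and $P_f$ contains the whole segment. By Lemma~\ref{lem:path}, $f$ crosses every $\lambda$-cut of $H$ that $u$ crosses. Thus $H+f-u$ is $\lambda$-connected. As $u$ precedes $f$, this contradicts the choice of $F$.

Hence $P_u$ passes from one segment to another, and it contains at least two end edges. There are at most $8|F|$ end edges, and each lies on the paths of $\lambda$ edges of $H$. So at most $4\lambda|F|$ edges are skipped.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:weighted}.}
Scan the edges in order while maintaining a deletion set $S$, initially empty. If $S\cup\{e_i\}$ is not a deletion set, move on. Otherwise branch into adding $e_i$ to $S$ and declining it. Explore only the branches with at most $k$ additions and at most $4\lambda k$ declined edges, and keep the heaviest set seen.

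On the branch that follows $F$, the edges declined before $S=F$ are exactly the skipped edges. By Lemma~\ref{lem:skips}, the search reaches $F$. Each node of the search tree is determined by its sequence of decisions. Up to a polynomial factor, the number of nodes is therefore at most
\[\binom{4\lambda k+k}{k}\le\bigl(\mathrm e(4\lambda+1)\bigr)^k\le(14\lambda)^k.\]
The work at each node takes polynomial time. \qed

\section{Conclusion}\label{sec:conclusion}

We have shown that the number of edges that need to be considered is linear in $k$ for every fixed $\lambda$, and that it is $O(\lambda k)$ in undirected graphs. This gives single-exponential algorithms. Three questions remain open.
\begin{itemize}
\item[\textbf{(a)}] Does every $\lambda$-connected digraph with no deletion set of size $k$ have $O(\lambda k)$ deletable arcs? Our logarithmic factor arises because each scale of chains is treated separately.
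\item[\textbf{(b)}] Can \wlcd{} be solved in time $O^*(c^k)$ on digraphs for fixed $\lambda$? For weighted digraphs we do not improve on~\cite{BMRS}, since Lemma~\ref{lem:skips} relies on the tree of basic cuts.
\item[\textbf{(c)}] Can the base of the exponent be made independent of $\lambda$?
\end{itemize}

\end{document}
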